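\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Borg-Type Theorem for CMV Operators]{An Elementary Proof of the
Borg-Type Theorem for Reflectionless CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Zinchenko that
determines the reflectionless CMV operators whose spectrum is an arc of
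the unit circle.

The mean value property of harmonic functions shows that a CMV operator
which is reflectionless on a set of length $\ell$ has Verblunsky
coefficients of modulus at most $\cos(\ell/4)$. If the spectrum is an arc
of that length, an explicit trial vector then forces equality and fixes
the ratio of consecutive coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In this paper we derive the Borg-type theorem for doubly infinite CMV
operators from two elementary inequalities. We begin by describing these
operators, with the conventions of \cite{GZ06}; for background see
\cite{CMV03} and \cite{Si05}.

Let $\D$ be the open unit disk. Throughout,
$\al=\{\al_k\}_{k\in\Z}\subset\D$ is a sequence of Verblunsky coefficients,
$\rho_k=(1-|\al_k|^2)^{1/2}$, and $\{\delta_k\}_{k\in\Z}$ is the standard
basis of $\ell^2(\Z)$. The CMV operator associated with $\al$ is the
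unitary operator
\begin{equation}\label{1.1}
U=\bigg(\bigoplus_{k\text{ even}}\Theta_k\bigg)
\bigg(\bigoplus_{k\text{ odd}}\Theta_k\bigg), \qquad
\Theta_k=\begin{pmatrix}-\al_k&\rho_k\\ \rho_k&\ol{\al_k}\end{pmatrix},
\end{equation}
where $\Theta_k$ acts on the span of $\delta_{k-1},\delta_k$. Scalar
products are linear in the second argument, and $|E|$ denotes the arc
length measure of $E\subseteq\dD$, so that $|\dD|=2\pi$.

Borg \cite{Bo46} showed that a periodic Schr\"odinger operator without
spectral gaps has a constant potential. The corresponding statement for
Jacobi operators is due to Flaschka \cite{Fl75} in the periodic case and to
Teschl \cite{Te98} in the reflectionless case. Simon
\cite[Sect.\ 11.14]{Si05} proved that a periodic CMV operator with spectrum
$\dD$ has $\al=0$. Gesztesy and Zinchenko then treated all arcs and all
reflectionless coefficients (see Definition \ref{d2.1}).

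\begin{theorem}[{\cite[Theorem 5.3]{GZ06}}]\label{t1.1}
Assume that $\al$ is reflectionless and that
$\sigma(U)=\{e^{i\theta}\mid\theta_0\le\theta\le\theta_1\}$, where
$\theta_0<\theta_1\le\theta_0+2\pi$. Then
\begin{equation}\label{1.2}
\al_k=\al_0g^k,\;\; k\in\Z, \qquad g=-e^{i(\theta_0+\theta_1)/2},
\qquad |\al_0|=\cos((\theta_1-\theta_0)/4).
\end{equation}
\end{theorem}

The proof in \cite{GZ06} expresses the diagonal Green's function through
the half-lattice Weyl--Titchmarsh functions, determines its exponential
Herglotz representation, and applies a trace formula. This yields the
products $\al_k\ol{\al_{k+1}}$. A scaling argument and a Floquet
computation are then needed to exclude moduli of period two, and the case
$\sigma(U)=\dD$ is handled separately by analytic continuation.
Zinchenko's extension to matrix-valued coefficients \cite{Zi10} also
proceeds through exponential Herglotz representations and trace formulas.

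Our proof uses the two hypotheses separately, and so needs no relation
between the Weyl--Titchmarsh functions and the spectrum of $U$. Put
$a=\cos((\theta_1-\theta_0)/4)$. The reflectionless condition gives
$|\al_k|\le a$, by the mean value property. The location of the spectrum
gives $\Re(\ol gU)\le 1-2a^2$. A trial vector shows that these two
inequalities are compatible only if \eqref{1.2} holds. None of the tools
in the preceding paragraph is required, and the full circle is not a
special case.

The closest antecedent of the first inequality that we know is the
following theorem of Remling.

\begin{theorem}[{\cite[Theorem 1.2]{Re11}}]\label{t1.2}
If a bounded Jacobi operator on $\ell^2(\Z)$ is reflectionless on an
interval of length $4A$, then its off-diagonal coefficients satisfy
$a_k\ge A$ for all $k\in\Z$. Equality for one $k$ implies that the operator
has constant coefficients.
\end{theorem}

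Remling's proof uses the exponential Herglotz representation. Hur, McBride,
and Remling \cite{HMR16} gave another one by analytic continuation and
conformal mapping, and Remling and Zeng \cite{RZ24} obtained sharp bounds
for Dirac operators in the same way. We do not use these results. Instead
we compose Schur functions with the harmonic measure of an arc, a device
from the value distribution theory of Breimesser and Pearson \cite{BP00}
that was brought to CMV operators by Breuer, Ryckman, and Zinchenko
\cite[Sect.\ 2]{BRZ09}. The trial vector adapts the classical proof that an
attractive potential in one dimension always produces a bound state;
compare Damanik, Hundertmark, Killip, and Simon \cite[Sect.\ 4]{DHKS03}.
The contribution of this paper is the sharp bound in Theorem \ref{t2.3} and
its combination with that variational argument.

Section \ref{s2} contains the bound on the Verblunsky coefficients, and
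Section \ref{s3} completes the proof of Theorem \ref{t1.1}. From
Weyl--Titchmarsh theory we need only the mapping properties of the two
half-lattice functions and their values at the origin. These standard facts
are proved from the definition in Appendix \ref{sA}.

\section{A Bound for Reflectionless Verblunsky Coefficients}\label{s2}

For $0<|z|<1$, the eigenvalue equation of $U$ is associated with the
recursion
\begin{equation}\label{2.1}
\binom{u_n}{v_n}=T(z,n)\binom{u_{n-1}}{v_{n-1}}, \qquad
T(z,n)=\frac1{\rho_n}\begin{cases}
\begin{pmatrix}\al_n&z\\ 1/z&\ol{\al_n}\end{pmatrix}, & n\text{ odd},\\[4mm]
\begin{pmatrix}\ol{\al_n}&1\\ 1&\al_n\end{pmatrix}, & n\text{ even}.
\end{cases}
\end{equation}
As in \cite[Appendix B]{GZ06}, the Weyl--Titchmarsh function $M_\pm(z,k)$ is
the number $M$ for which the solution of \eqref{2.1} with
\begin{equation}\label{2.2}
(u_k,v_k)=\begin{cases}(z(M+1),\,M-1), & k\text{ odd},\\
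(M-1,\,M+1), & k\text{ even},\end{cases}
\end{equation}
is square summable near $\pm\infty$. By Lemma \ref{lA.1}, the functions
\begin{equation}\label{2.3}
f_k(z)=\frac{M_+(z,k)-1}{M_+(z,k)+1}, \qquad
h_k(z)=\frac{M_-(z,k)+1}{M_-(z,k)-1}
\end{equation}
extend to analytic maps $\D\to\D$ with
\begin{equation}\label{2.4}
f_k(0)=0, \qquad h_k(0)=\al_k.
\end{equation}
(In \cite{GZ06} they are called $\Phi_+$ and $1/\Phi_-$.) Values at points
$\zeta\in\dD$ always mean radial limits. For all these functions, they
exist and are finite almost everywhere.

\begin{definition}\label{d2.1}
The sequence $\al$ is \emph{reflectionless on} a measurable set
$E\subseteq\dD$ if, for every $k\in\Z$,
\begin{equation}\label{2.5}
M_+(\zeta,k)=-\ol{M_-(\zeta,k)} \quad\text{for a.e.\ }\zeta\in E.
\end{equation}
It is \emph{reflectionless} if this holds with $E=\sigma_{\ess}(U)$
(cf.\ \cite[Definition 4.1]{GZ06}).
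\end{definition}

The idea of the next lemma is to draw a chord with midpoint $h(0)$. The
angle under which this chord is seen is a harmonic function on $\D$ with
oscillation $\pi$.

\begin{lemma}\label{l2.2}
Let $f,h\colon\D\to\D$ be analytic with $f(0)=0$. If $h=\ol f$ a.e.\ on a
measurable set $E\subseteq\dD$, then $|h(0)|\le\cos(|E|/4)$.
\end{lemma}

\begin{proof}
Write $h(0)=e^{i\beta}\cos\phi$ with $\beta\in\R$ and $0<\phi\le\pi/2$. The
M\"obius transformation
\begin{equation}\label{2.6}
L(w)=\frac{e^{i(\beta+\phi)}-w}{e^{i(\beta-\phi)}-w}
\end{equation}
has its zero and its pole on $\dD$, so it maps $\D$ onto an open half-plane
bounded by a line through the origin. Hence a continuous branch $H$ of
$\arg L$ is harmonic on $\D$, and any two of its values differ by less than
$\pi$. Since $L(h(0))=-1$ and $L(0)=e^{2i\phi}$, it follows that
\begin{equation}\label{2.7}
H(h(0))-H(0)=\pi-2\phi.
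\end{equation}

Fix $0<s<1$ and set
\[
G(z)=H\big(s\,h(z)\big)-H\big(s\,\ol{f(z)}\big), \qquad z\in\D.
\]
Then $|G|<\pi$, and $G$ is harmonic because $h$ is analytic and $\ol f$ is
anti-analytic. As $H$ is continuous on $\{|w|\le s\}$, the radial limit of
$G$ is zero a.e.\ on $E$. The mean value property and dominated convergence
on $E$ give
\begin{equation}\label{2.8}
H(s\,h(0))-H(0)=\lim_{r\uparrow1}\int_0^{2\pi}G(re^{i\theta})\,
\frac{d\theta}{2\pi}\le\pi\,\frac{2\pi-|E|}{2\pi}=\pi-\frac{|E|}2.
\end{equation}
Letting $s\uparrow1$ and using \eqref{2.7}, we obtain $\phi\ge|E|/4$.
\end{proof}

\begin{theorem}\label{t2.3}
If $\al$ is reflectionless on a measurable set $E\subseteq\dD$, then
\begin{equation}\label{2.9}
|\al_k|\le\cos(|E|/4), \qquad k\in\Z.
\end{equation}
\end{theorem}

\begin{proof}
Inserting \eqref{2.5} into \eqref{2.3} gives $h_k=\ol{f_k}$ a.e.\ on $E$.
Now apply Lemma \ref{l2.2} and \eqref{2.4}.
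\end{proof}

\section{The Borg-Type Theorem}\label{s3}

We test $U$ on vectors supported on sites of a single parity. Multiplying
out \eqref{1.1}, one finds that the only entries
$U(m,n)=(\delta_m,U\delta_n)$ with $m-n$ even that can be nonzero are
\begin{equation}\label{3.1}
U(n,n)=-\ol{\al_n}\al_{n+1}, \qquad
\rho_{n+1}\rho_{n+2}=\begin{cases}U(n,n+2), & n\text{ odd},\\
U(n+2,n), & n\text{ even}.\end{cases}
\end{equation}

\begin{lemma}\label{l3.1}
Let $0\le a<1$ and $g\in\dD$. Assume that $|\al_n|\le a$ for all $n\in\Z$
and that $\Re(\ol g\zeta)\le1-2a^2$ for all $\zeta\in\sigma(U)$. Then
$|\al_k|=a$ and $\al_{k+1}=g\al_k$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Put $d_n=a^2-\Re(\ol{g\al_n}\,\al_{n+1})$. Then
\begin{equation}\label{3.2}
2d_n=|\al_{n+1}-g\al_n|^2+(a^2-|\al_n|^2)+(a^2-|\al_{n+1}|^2)
\end{equation}
is a sum of three nonnegative terms, so it suffices to prove $d_k\le0$ for
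every $k$. Fix $k\in\Z$ and $0<t<1$, and let
\begin{equation}\label{3.3}
\psi=\sum_{j\in\Z}t^{|j|}g^{\pm j}\delta_{k+2j}, \qquad
\|\psi\|^2=\frac{1+t^2}{1-t^2},
\end{equation}
with the upper sign for odd $k$ and the lower sign for even $k$. We use in
turn the spectral theorem, \eqref{3.1}, and the inequalities $d_n\ge0$ and
$\rho_n^2\ge1-a^2$:
\begin{align*}
(1-2a^2)\|\psi\|^2&\ge\Re\,(\psi,\ol gU\psi)\\
&=\sum_{j\in\Z}(d_{k+2j}-a^2)\,t^{2|j|}
+\sum_{j\in\Z}\rho_{k+2j+1}\rho_{k+2j+2}\,t^{|j|+|j+1|}\\
&\ge d_k-a^2\|\psi\|^2+(1-a^2)\frac{2t}{1-t^2}.
\end{align*}
Thus $d_k\le(1-a^2)(1-t)/(1+t)$, which tends to zero as $t\uparrow1$.
\end{proof}

The principal result now follows.

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $\ell=\theta_1-\theta_0\in(0,2\pi]$, $a=\cos(\ell/4)$, and
$g=-e^{i(\theta_0+\theta_1)/2}$. The arc $\sigma(U)$ has no isolated
points, so $\sigma_{\ess}(U)=\sigma(U)$, and Theorem \ref{t2.3} gives
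$|\al_k|\le a$ for all $k\in\Z$. For $\theta_0\le\theta\le\theta_1$,
\[
\Re\big(\ol ge^{i\theta}\big)=-\cos\big(\theta-(\theta_0+\theta_1)/2\big)
\le-\cos(\ell/2)=1-2a^2.
\]
Lemma \ref{l3.1} therefore yields \eqref{1.2}.
\end{proof}

\begin{remark}\label{r3.2}
The bound \eqref{2.9} is sharp for every value $|E|\in(0,2\pi]$. Indeed,
constant coefficients of modulus $a$ are reflectionless on an arc of length
$4\arccos a$ (cf.\ \cite[Example 2.6]{BRZ09}).
\end{remark}

\appendix
\section{Basic Facts on Half-Lattice Weyl--Titchmarsh Functions}\label{sA}

The following lemma is well known (see \cite{GZ06a}, \cite{GN01},
\cite{Si05}), and is needed already to make sense of Definition
\ref{d2.1}. The proof is a version of Weyl's limit point argument.

\begin{lemma}\label{lA.1}
Let $k\in\Z$. The numbers $M_\pm(z,k)$ exist and are unique for $0<|z|<1$.
The functions \eqref{2.3} extend to analytic maps $\D\to\D$ that satisfy
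\eqref{2.4}.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\lambda^2=z$. Set $(x_n,y_n)=(u_n,v_n)$ for even $n$
and $(x_n,y_n)=(\lambda v_n,u_n/\lambda)$ for odd $n$. For both parities,
\eqref{2.1} becomes
\begin{equation}\label{A.1}
\binom{x_n}{y_n}=\frac1{\lambda\rho_n}
\begin{pmatrix}1&\ol{\al_n}\\ \al_n&1\end{pmatrix}
\binom{x_{n-1}}{z\,y_{n-1}},
\end{equation}
and \eqref{2.2} makes $(x_k,y_k)$ a nonzero multiple of $(M-1,M+1)$. Each
step of \eqref{A.1} has determinant one, so two solutions that tend to zero
at the same end of $\Z$ are linearly dependent. This proves uniqueness.

For any solution, $Q_n=|x_n|^2-|y_n|^2$ satisfies
\begin{equation}\label{A.2}
Q_{n+1}=|z|^{-1}|x_n|^2-|z|\,|y_n|^2
\ge Q_n+(1-|z|)\big(|x_n|^2+|y_n|^2\big).
\end{equation}
Summation shows that the solution is square summable near $+\infty$ if all
$Q_n\le0$, and near $-\infty$ if all $Q_n\ge0$.

For $N>k$, the solution with $(x_N,y_N)=(0,1)$ has $Q_n<0$ for $n\le N$.
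Its ratio $x_k/y_k$ is a rational function of $z$, and has modulus less
than $|z|$ because $Q_{k+1}<0$. By Montel's theorem, these ratios converge
along a sequence $N\to\infty$ to an analytic function $f_k$ on $\D$ with
$|f_k(z)|\le|z|$. Passing to the limit, we see that the solution with
$(x_k,y_k)=(f_k(z),1)$ has $Q_n\le0$ for all $n$. Hence
$M_+(\cdot,k)=(1+f_k)/(1-f_k)$.

For $N<k$, the solution with $(x_N,y_N)=(1,0)$ has $Q_n>0$ for $n\ge N$. In
the same way, its ratio $y_{k-1}/x_{k-1}$ converges along a sequence
$N\to-\infty$ to an analytic function $w$ on $\D$ with $|w|\le1$, and the
solution with $(x_{k-1},y_{k-1})=(1,w(z))$ has $Q_n\ge0$ for all $n$. For
this solution, \eqref{A.1} gives
\[
\frac{y_k}{x_k}=\frac{\al_k+zw(z)}{1+\ol{\al_k}\,zw(z)}=:h_k(z).
\]
This is an analytic map $\D\to\D$ with $h_k(0)=\al_k$, and
$M_-(\cdot,k)=(h_k+1)/(h_k-1)$.
\end{proof}

\end{document}
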